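\documentclass[11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\def\qed{\hfill $\bullet$}
\def\proof{\noindent {\em Proof:}\ }
\def\ra{\rightarrow}
\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\Wh{\mathrm{Wh}}
\def\SO{\mathrm{SO}}

\begin{document}

\title{On Two-Dimensional Whitehead Torsion and Cyclically Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
In the sense introduced by M.~M.~Cohen in 1977 \cite{Cohen}, a nonzero Whitehead torsion has dimension two or three, and it has been an open question whether dimension two occurs. Using the correspondence between cyclic and relative presentations, we show that every nonzero element of the infinite cyclic group $\Wh(C_5)$ has dimension two. For the dihedral group of order ten and for $A_5$, a nonzero torsion has dimension two if and only if it is divisible by two. It follows that there are nontrivial smooth $h$-cobordisms that consist of a single one-handle and a single two-handle. \textbf{MSC} (2020) 57Q10, 20F05, 19B28. \textbf{Keywords:} Whitehead torsion, two-complex, cyclically presented group, relative presentation.
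\end{abstract}

\section{The Dimension of a Whitehead Torsion}

Low dimensions have been a source of difficulty in simple homotopy theory ever since J.~H.~C.~Whitehead created the subject \cite{JHC}. A two-cell can alter the fundamental group, and so questions about torsion become entangled with equations over groups \cite{CR,GR,Rothaus}, with the classification of two-complexes \cite{Lustig,Metzler}, and with the topology of four-manifolds \cite{KP}. This paper uses cyclically presented groups to answer one such question.

Let $L$ be a connected CW complex with fundamental group $G$. If $K$ is obtained from $L$ by attaching finitely many cells and the inclusion of $L$ in $K$ is a homotopy equivalence, then the pair has a torsion $\tau(K,L)$ in the Whitehead group $\Wh(G)$. M.~M.~Cohen \cite{Cohen} defined the \textbf{dimension} of $\tau \in \Wh(G)$ to be
$$
\dim \tau = \min \{\dim (K - L) : \tau(K,L) = \tau\}.
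$$
Every torsion can be realized with cells of dimensions two and three, and a nonzero torsion cannot be realized with cells of dimension less than two. As in \cite[Section 5]{CR}, we write $\Wh^\ast(G)$ for the set of torsions having dimension at most two.

The question of whether $\Wh^\ast(G)$ can be nonzero goes back to Cohen's work on Zeeman's conjecture \cite{Cohen}. It is recorded in \cite[Section 5]{CR}, and it has recently resurfaced in the study of smooth five-dimensional $h$-cobordisms by A.~Kupers and M.~Powell \cite{KP}. The earlier results are restrictions on $\Wh^\ast(G)$. O.~S.~Rothaus \cite{Rothaus} found torsions of dimension three for the dihedral groups of order $2p$, where $p \geq 5$ is prime. Cohen and C.~Rourke \cite{CR} showed that if $G$ is torsion-free, then one one-cell and one two-cell never produce a nonzero torsion. Homotopy equivalences between two-complexes can have nonzero torsion \cite{Lustig,Metzler}, but their mapping cylinders are three-dimensional. Our main result is that dimension two occurs for the cyclic group $C_5$ of order five.

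\vspace{.25in}

\noindent \textbf{Theorem A}\ \ \textit{Every nonzero element of $\Wh(C_5) \cong \Z$ has dimension two. Each is the torsion of a pair $(K,L)$ in which $K-L$ consists of a single one-cell and a single two-cell.}

\vspace{.25in}

\noindent For a concrete instance, let $L$ and $K$ be the two-complexes modeled on the presentations
$$
(a:a^5)\ \ \mbox{and}\ \ (a,x:a^5,\ x^3ax^{-2}a^{-2}).
$$
Then $L$ is a deformation retract of $K$ and $\tau(K,L)$ generates $\Wh(C_5)$.

The method is taken from W.~A.~Bogley's work on shift dynamics \cite{Bogley}. Let $\theta$ be the \textbf{shift} $x_i \mapsto x_{i+1}$ on the free group with basis $x_0,\ldots,x_{n-1}$, where subscripts are read modulo $n$. A word $w$ and its shifts are the relators of a \textbf{cyclic presentation} $\mathcal{P}_n(w)$ for a group $G_n(w)$. In \cite{Bogley}, a relative presentation $(C_n,x:W)$ whose group admits a retraction $\nu^f$ onto $C_n = \<a\>$ is rewritten as a cyclic presentation $\mathcal{P}_n(\rho^f(W))$ for the kernel, and asphericity is passed back and forth between the two. We use the same correspondence in the case where the kernel is trivial. The shift then has no dynamics, but it still leaves a trace on the cellular chains. This is recorded by the \textbf{polynomial} $P_w = \sum e_ia^i \in \Z C_n$, where $e_i$ is the exponent sum of $x_i$ in $w$.

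\vspace{.25in}

\noindent \textbf{Theorem \ref{transfer}}\ \ \textit{Let $(C_n,x:W)$ be a relative presentation for a group $E$, let $\nu^f:E \ra C_n$ be a retraction, and let $w = \rho^f(W)$. The natural map $C_n \ra E$ is an isomorphism if and only if $G_n(w) = 1$. In that case $P_w$ is a unit of $\Z C_n$ and its class is the torsion of the relative presentation.}

\vspace{.25in}

\noindent One therefore needs a cyclic presentation of the trivial group whose polynomial is not of the form $\pm a^i$. Such a presentation, $\mathcal{P}_5(x_0^{-1}x_1^{-1}x_3x_2x_1)$, was found by M.~Edjvet, P.~Hammond, and N.~Thomas \cite{EHT} with the aid of a computer. The example is theirs, although its bearing on Cohen's question appears to have gone unnoticed. We give a complete proof by hand that its group is trivial (Theorem \ref{trivial}), so nothing in this paper rests on a machine calculation.

Theorem A has consequences for other groups. An element $g$ of order five in a group $G$ determines a class $\tau_g = [g+g^{-1}-1] \in \Wh(G)$.

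\vspace{.25in}

\noindent \textbf{Corollary \ref{general}}\ \ \textit{For any group $G$, the subgroup of $\Wh(G)$ generated by the classes $\tau_g$ lies in $\Wh^\ast(G)$. If $G$ is finite and $g$ is not conjugate to $g^2$, then $\tau_g$ has infinite order. If $G$ is finite and has no element of order greater than six, then $\Wh^\ast(G)$ contains a subgroup of finite index in $\Wh(G)$.}

\vspace{.25in}

\noindent For some groups this construction reaches exactly as far as Rothaus's obstruction allows, so that the dimension of every torsion is determined.

\vspace{.25in}

\noindent \textbf{Theorem B}\ \ \textit{Let $G$ be the dihedral group of order ten or the alternating group $A_5$. A nonzero element of $\Wh(G) \cong \Z$ has dimension two if it is divisible by two, and has dimension three otherwise.}

\vspace{.25in}

\noindent \textbf{Theorem C}\ \ \textit{Let $M$ be a closed connected smooth manifold of dimension at least four with fundamental group $G$. If $G \cong C_5$, then every element of $\Wh(G)$ is the torsion of a smooth $h$-cobordism on $M$ with one one-handle, one two-handle, and no other handles. If $G$ is as in Theorem B, then the same holds for the elements that are divisible by two, while every other element requires a handle of index at least three.}

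\vspace{.25in}

\noindent The point of Theorem C is the handle structure, since the usual realization of a torsion employs handles of index two and three. Compare \cite{KP}.

All of the two-dimensional torsions constructed here come from elements of order five. We do not decide, for example, whether $\Wh^\ast(C_7)$ is nonzero.

\section{Torsion}

This section collects known material. General references are \cite{CohenBook,Milnor,Oliver}.

\paragraph{Whitehead Groups:} The group $\Wh(G)$ is the quotient of $K_1(\Z G)$ by the classes of the units $\pm g$, $g \in G$. It is written additively, and $[J]$ denotes the class of an invertible matrix $J$ over $\Z G$. A matrix representation $\lambda$ of $G$ can be applied to the entries of $J$ to give an invertible block matrix $\lambda(J)$. When $\lambda$ is unitary, $[J] \mapsto |\det \lambda(J)|$ is a homomorphism from $\Wh(G)$ to the positive real numbers.

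\begin{Theorem}\label{WhFacts} Let $G$ be a finite group.
\begin{enumerate}
  \item[(a)] \emph{\textbf{(\cite{Bass})}} The group $\Wh(G)$ is finitely generated. Its rank is the number of irreducible real representations of $G$ minus the number of irreducible rational ones. The images of the Whitehead groups of the cyclic subgroups of $G$ generate a subgroup of finite index.
  \item[(b)] \emph{\textbf{(\cite{Wall}, \cite[Theorem 14.2]{Oliver})}} If each Sylow subgroup of $G$ is cyclic or of the form $C_p \times C_p$, then $\Wh(G)$ is torsion-free.
  \item[(c)] \emph{\textbf{(\cite[Section 6]{Milnor})}} If $a$ generates $C_5$, then $\Wh(C_5)$ is infinite cyclic and is generated by $\tau_a = [a+a^{-1}-1]$.
\end{enumerate}
\end{Theorem}

\noindent With $\zeta = e^{2\pi i/5}$ and $\phi = (1+\sqrt{5})/2$, the unit in (c) takes the values
\begin{equation}\label{values}
  \zeta+\zeta^{-1}-1 = -\phi^{-2}\ \ \mbox{and}\ \ \zeta^2+\zeta^{-2}-1 = -\phi^{2}
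\end{equation}
under the nontrivial characters of $C_5$.

\paragraph{Trivial Relative Presentations:} Let $F$ be the free group with basis $x_1,\ldots,x_k$. Elements $W_1,\ldots,W_k$ of $G \ast F$ determine a \textbf{relative presentation} \cite{BP}
$$
\mathcal{R} = (G,x_1,\ldots,x_k:W_1,\ldots,W_k)
$$
for the group $E = (G \ast F)/\<\<W_1,\ldots,W_k\>\>$. All of our relative presentations have equally many generators and relators. We call $\mathcal{R}$ \textbf{trivial} if the natural map $G \ra E$ is an isomorphism. The inverse of this isomorphism then gives a retraction $\nu:G \ast F \ra G$. The \textbf{Jacobian} of $\mathcal{R}$ is the matrix
$$
J = \left(\nu\left(\partial W_i/\partial x_j\right)\right)
$$
over $\Z G$, where elements of $G$ are treated as constants in the Fox derivatives. Replacing each generator $x_j$ by $x_j\nu(x_j)^{-1}$ does not change $J$, so we may always assume that $\mathcal{R}$ is \textbf{normalized}, meaning that $\nu(x_j) = 1$ for all $j$. A relative presentation is trivial and normalized precisely when the $W_i$ and the $x_j$ have the same normal closure in $G \ast F$. Each $W_i$ is then a product of conjugates $gx_j^{\pm 1}g^{-1}$ with $g \in G$, and each such factor contributes $\pm g$ to the $(i,j)$ entry of $J$.

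Given a connected complex $L$ with fundamental group $G$, let $K(\mathcal{R})$ be obtained from $L$ by attaching a loop for each $x_j$ and a two-cell along each $W_i$. The following description of $\Wh^\ast(G)$ is due to Cohen \cite{Cohen}. It shows in particular that the choice of $L$ is immaterial.

\begin{Proposition}\label{cohen}
If $\mathcal{R}$ is trivial, then its Jacobian $J$ is invertible and the inclusion of $L$ in $K(\mathcal{R})$ is a homotopy equivalence with torsion $[J]$. Every element of $\Wh^\ast(G)$ arises in this way.
\end{Proposition}

\proof Let $K = K(\mathcal{R})$. Since $\pi_1L \ra \pi_1K$ is an isomorphism, the universal cover $\widetilde{K}$ contains $\widetilde{L}$ as the pre-image of $L$. The cellular chain complex of $(\widetilde{K},\widetilde{L})$ consists of the map $\Z G^k \ra \Z G^k$ given by $J$, in degrees two and one. This map is onto because $H_1(\widetilde{K},\widetilde{L}) = 0$. A one-sided inverse of a square matrix over $\Z G$ is two-sided, by linear algebra if $G$ is finite and by a theorem of I.~Kaplansky \cite{Kap} in general. Thus $J$ is invertible and $H_\ast(\widetilde{K},\widetilde{L}) = 0$, which gives the first claim.

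Conversely, suppose that $L \subseteq K$ is a homotopy equivalence and that $K-L$ consists of finitely many cells of dimension at most two. Contracting a forest removes the zero-cells of $K-L$, and a homotopy of the attaching maps then turns the one-cells into loops at the basepoint and the boundaries of the two-cells into words. Neither step affects the torsion \cite{CohenBook}. The remaining one-cells and two-cells are equal in number because $H_\ast(K,L) = 0$, so they describe a trivial relative presentation. \qed

\vspace{.25in}

We refer to $[J]$ as the \textbf{torsion} of $\mathcal{R}$. Some conventions assign the opposite sign to $\tau(K,L)$, which makes no difference to any of our statements.

\begin{Lemma}\label{natural}
The set $\Wh^\ast(G)$ is closed under addition. A homomorphism $G \ra H$ carries the torsion of a trivial relative presentation over $G$ to that of a trivial relative presentation over $H$ with the same number of generators.
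\end{Lemma}

\proof The union of two trivial normalized presentations on disjoint sets of generators is trivial, and its Jacobian is the block sum of the two Jacobians. If the $W_i$ and the $x_j$ have the same normal closure in $G \ast F$, then their images have the same normal closure in $H \ast F$. The new Jacobian is the image of the old one. \qed

\section{Retractions}

Let $(C_n,x:W)$ be a relative presentation for a group $E$, where $C_n$ is generated by $a$. Suppose that $\nu^f:E \ra C_n$ is a retraction, with $\nu^f(x) = a^f$. The kernel of the composite $C_n \ast \<x\> \ra E \ra C_n$ is free with basis
$$
x_i = a^i(xa^{-f})a^{-i}\ \ (i = 0,\ldots,n-1),
$$
and conjugation by $a$ acts on it as the shift. The relator $W$ lies in this kernel. We write $\rho^f(W)$ for its expression as a word in the $x_i$. Up to a shift, this is the rewrite introduced in \cite{Bogley}.

\begin{Theorem}\label{transfer}
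Let $(C_n,x:W)$ be a relative presentation for a group $E$, let $\nu^f:E \ra C_n$ be a retraction, and let $w = \rho^f(W)$. The natural map $C_n \ra E$ is an isomorphism if and only if $G_n(w) = 1$. In that case $P_w$ is a unit of $\Z C_n$ and its class is the torsion of the relative presentation.
\end{Theorem}

\proof The normal closure of $W$ in $C_n \ast \<x\>$ coincides with the normal closure of the shifts of $w$ in the free group on the $x_i$. As in \cite[Theorem 2.3]{Bogley}, it follows that
\begin{equation}\label{semidirect}
  E \cong G_n(w) \rtimes_\theta C_n,
\end{equation}
which proves the first claim. If $G_n(w) = 1$, then taking $x_0 = xa^{-f}$ as the generator normalizes the relative presentation. Each letter $x_i^{\pm 1} = a^ix_0^{\pm 1}a^{-i}$ of $w$ contributes $\pm a^i$ to the Jacobian, which is therefore equal to $P_w$. Now apply Proposition \ref{cohen}. \qed

\begin{Example}\label{mainExample}
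For $W = x^3ax^{-2}a^{-2}$ there is the retraction $\nu^1$. Here $x = x_0a$, so that $x^3 = x_0x_1x_2a^3$ and $x^{-2} = a^{-2}x_1^{-1}x_0^{-1}$. Thus
$$
w = \rho^1(W) = x_0x_1x_2x_3^{-1}x_2^{-1}\ \ \mbox{and}\ \ P_w = 1+a-a^3.
$$
Replacing each subscript $i$ by $3-i$ turns $w$ into a cyclic permutation of the word $x_0^{-1}x_1^{-1}x_3x_2x_1$ from \cite{EHT}. \qed
\end{Example}

Substitution is a familiar way to make new presentations of the trivial group from old ones. Here it serves to add torsions without adding cells. Given words $w$ and $w'$, let $w \circ w'$ be obtained from $w$ by replacing each $x_i$ with $\theta^i(w')$.

\begin{Lemma}\label{compose}
We have $P_{w \circ w'} = P_wP_{w'}$. If $G_n(w)$ and $G_n(w')$ are trivial, then so is $G_n(w \circ w')$.
\end{Lemma}

\proof The first claim holds because $\theta^i(w')$ has polynomial $a^iP_{w'}$. The elements $\theta^i(w')$ of $G_n(w \circ w')$ satisfy the defining relations of $G_n(w)$, so they are trivial. The generators of $G_n(w \circ w')$ therefore satisfy the defining relations of $G_n(w')$, and they are trivial too. \qed

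\section{Proof of Theorem A}

Take $n = 5$ in Example \ref{mainExample}. Thus $E$ is generated by $a$ and $x$ subject to
\begin{equation}\label{Erel}
  a^5 = 1\ \ \mbox{and}\ \ x^3a = a^2x^2.
\end{equation}
By (\ref{semidirect}), the kernel $\Gamma$ of $\nu^1$ is generated by $x_0,\ldots,x_4$ subject to
\begin{equation}\label{Grel}
  x_ix_{i+1}x_{i+2} = x_{i+2}x_{i+3}\ \ (i \bmod 5).
\end{equation}
The proof that $\Gamma$ is trivial has three steps. A chain of conjugacies in $E$ shows that $x$ has finite order. This forces a two-generator subgroup of $\Gamma$ to be solvable, and one further conjugation makes that subgroup collapse.

\begin{Lemma}\label{fifteen}
In $\Gamma$ we have $(x_0x_1x_2x_3x_4)^3 = 1$.
\end{Lemma}

\proof Write $\sim$ for conjugacy in $E$. The second relation in (\ref{Erel}) can be put in each of the forms
$$
x^3 = a^2x^2a^{-1},\ \ \ x^2ax^{-2} = x^{-1}a^2,\ \ \ a^2 = x^3ax^{-2}.
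$$
The first shows that $x^3 \sim x^2a$. The second shows that $x^2a \sim x^2(x^2a)x^{-2} = xa^2$. Squaring the third gives $a^{-1} = a^4 = x^3(axa)x^{-2}$, so that
$$
xa^2 \sim axa = x^{-3}a^{-1}x^2 \sim (xa)^{-1}.
$$
The third also shows that $xa \sim a^2$. Altogether $x^3 \sim a^{-2}$, and so $x^{15} = 1$. Finally, $x^5 = (x_0a)^5 = x_0x_1x_2x_3x_4$. \qed

\vspace{.25in}

Set $y_i = x_ix_{i+1}$. The relations (\ref{Grel}) say that $x_iy_{i+1} = y_{i+2}$ and also that $y_ix_{i+2} = y_{i+2}$. Shifting the latter by three and solving for $x_i$ gives
\begin{equation}\label{xy}
  x_i = y_{i+2}y_{i+1}^{-1} = y_{i+3}^{-1}y_i.
\end{equation}
In particular $y_i = x_ix_{i+1} = (y_{i+3}^{-1}y_i)(y_{i+3}y_{i+2}^{-1})$. We thus have the two families of relations
\begin{eqnarray}
  y_{i+3}y_{i+2} &=& y_iy_{i+1}, \label{square}\\
  y_{i+3}y_iy_{i+2} &=& y_iy_{i+3}. \label{pentagon}
\end{eqnarray}
From here on, let $p = y_0$, $q = y_1$, $t = y_3$, and $m = pq$.

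\begin{Lemma}\label{relations} The following relations hold in $\Gamma$.
\begin{enumerate}
  \item[(a)] $qp^2 = pq^2$.
  \item[(b)] $p^6 = q^6 = 1$.
  \item[(c)] $t^{-1}qt = qp^{-1}$.
  \item[(d)] $tpt^{-1} = ptm^{-1}$ and $t^{-1}pt = pt^{-1}m$.
\end{enumerate}
\end{Lemma}

\proof Applying (\ref{square}) with $i = 3,4,0$ in turn gives
$$
y_1y_0y_0 = y_3y_4y_0 = y_3y_2y_1 = y_0y_1y_1,
$$
which is (a). By (\ref{Grel}) we have $x_0x_1x_2x_3x_4 = y_2y_3 = \theta^2(m)$, so $m^3 = 1$ by Lemma \ref{fifteen}. By (a), both $p^2 = q^{-1}(pq)q$ and $q^2 = p^{-1}(qp)p$ are conjugate to $m$, and (b) follows. The case $i = 3$ of (\ref{pentagon}) reads $qtp = tq$, which is (c). The case $i = 0$ reads $tpy_2 = pt$, where $y_2 = t^{-1}m$ by (\ref{square}). Both parts of (d) are rearrangements of this. \qed

\vspace{.25in}

Let $H = \<p,q\>$. Put $z_0 = qp^{-1}$ and $z_i = p^{-i}z_0p^i$ for $i \in \Z$. Let $N$ be the subgroup generated by the $z_i$ and let $V$ be the subgroup generated by the $z_i^2$. Since $H = \<p,z_0\>$, the subgroup $N$ is normal in $H$, and $p$ and $q$ map to the same generator of the cyclic group $H/N$.

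\begin{Lemma}\label{solvable}
We have $z_1z_0^2z_1^{-1} = z_0^{-2}$. The subgroup $V$ is normal in $H$ and is abelian of exponent dividing three. The quotient $N/V$ is abelian of exponent dividing two, and $z_2 = z_1z_0$.
\end{Lemma}

\proof Lemma \ref{relations}(a) gives $z_1z_0 = p^{-1}q^2p^{-1} = p^{-2}qp = z_2$. Conjugating by powers of $p$, we obtain the Fibonacci recursion $z_{i+2} = z_{i+1}z_i$ for all $i$. Hence $N = \<z_0,z_1\>$ and
$$
z_3 = z_1z_0z_1,\ \ z_{-1} = z_0^{-1}z_1,\ \ z_{-2} = z_1^{-1}z_0^2,\ \ z_{-3} = z_0^{-2}z_1z_0^{-1}z_1.
$$
Since $p^6 = 1$ we have $z_3 = z_{-3}$, and this simplifies to $z_1z_0^2z_1^{-1} = z_0^{-2}$.

It follows that each element of $N$ either centralizes or inverts $z_0^2$. Conjugating by powers of $p$, the same is true with any $z_i^2$ in place of $z_0^2$. Thus the $z_i^2$ commute with each other, and $V$ is normalized by $N$ as well as by $p$. Parts (b) and (c) of Lemma \ref{relations} imply that $z_i^6 = 1$, so $V$ has exponent dividing three. Finally, $z_0^2$, $z_1^2$, and $(z_1z_0)^2$ all lie in $V$, so $N/V$ is a quotient of the Klein four-group. \qed

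\begin{Theorem}\emph{\textbf{(\cite{EHT})}}\label{trivial}
The group $\Gamma = G_5(x_0x_1x_2x_3^{-1}x_2^{-1})$ is trivial.
\end{Theorem}

\proof By Lemma \ref{relations}(c) we have $tz_0t^{-1} = q$, and by Lemma \ref{relations}(a) we have $p^{-1}qp = q^2p^{-1}$. Using Lemma \ref{relations}(d) in the second and fourth lines,
\begin{eqnarray*}
  tz_1t^{-1} &=& (tpt^{-1})^{-1}\,q\,(tpt^{-1})\\
  &=& mt^{-1}(p^{-1}qp)tm^{-1}\\
  &=& m(t^{-1}q^2t)(t^{-1}p^{-1}t)m^{-1}\\
  &=& mz_0^2(m^{-1}tp^{-1})m^{-1}\\
  &=& e\,t\,(mp)^{-1},
\end{eqnarray*}
where $e = mz_0^2m^{-1}$ lies in $V$. Now conjugate the relation $z_1z_0^2z_1^{-1} = z_0^{-2}$ by $t$. Setting $r = (mp)^{-1}q^2(mp) \in H$, the result is $e(trt^{-1})e^{-1} = q^{-2}$.

Thus both $tz_0t^{-1} = q$ and $trt^{-1} = e^{-1}q^{-2}e$ lie in $H$ and are congruent to powers of $q$ modulo $V$. The commutator $c = z_0^{-1}r^{-1}z_0r$ therefore satisfies $tct^{-1} \in V$, and so $c^3 = 1$.

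On the other hand, $r \equiv p^2$ modulo $N$. Since $N/V$ is abelian, $c$ is an element of $N$ with
$$
c \equiv z_0^{-1}z_2 \equiv z_1\ \ \mbox{modulo}\ V.
$$
Because $c^3 = 1$ and $N/V$ has exponent dividing two, $z_1$ lies in $V$. So does its conjugate $z_0$. Hence $z_0^3 = 1$ and $z_0$ commutes with $z_1$. As $z_1$ inverts $z_0^2$, this implies that $z_0 = 1$. By (\ref{xy}) we have $z_0 = y_1y_0^{-1} = x_4$, and applying the shift shows that every $x_i$ is trivial. \qed

\vspace{.25in}

To prove Theorem A, consider the words
$$
w = x_0x_1x_2x_3^{-1}x_2^{-1}\ \ \mbox{and}\ \ w' = x_0x_2x_4x_1^{-1}x_4^{-1}.
$$
Doubling subscripts modulo five carries the shifts of $w$ to the shifts of $w'$, so both $G_5(w)$ and $G_5(w')$ are trivial by Theorem \ref{trivial}. The polynomials satisfy
$$
P_{w'} = 1-a+a^2 = a(a+a^{-1}-1)\ \ \mbox{and}\ \ P_wP_{w'} = (1+a-a^3)(1-a+a^2) = a^4.
$$
Thus $[P_{w'}] = \tau_a$ and $[P_w] = -\tau_a$. By Lemma \ref{compose}, repeated substitution provides, for each integer $j$, a word $w_j$ such that $G_5(w_j) = 1$ and $[P_{w_j}] = j\tau_a$. Let $W_j \in C_5 \ast \<x\>$ be obtained from $w_j$ by setting $x_i = a^ixa^{-i}$, so that $\rho^0(W_j) = w_j$. By Theorem \ref{transfer}, the relative presentation $(C_5,x:W_j)$ is trivial and has torsion $j\tau_a$. By Proposition \ref{cohen}, this torsion is realized with one one-cell and one two-cell. Since $\tau_a$ generates $\Wh(C_5) \cong \Z$ by Theorem \ref{WhFacts}(c), Theorem A is proved.

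\begin{Corollary}\label{general}
For any group $G$, the subgroup of $\Wh(G)$ generated by the classes $\tau_g$ lies in $\Wh^\ast(G)$. If $G$ is finite and $g$ is not conjugate to $g^2$, then $\tau_g$ has infinite order. If $G$ is finite and has no element of order greater than six, then $\Wh^\ast(G)$ contains a subgroup of finite index in $\Wh(G)$.
\end{Corollary}

\proof The first statement combines Theorem A with Lemma \ref{natural}. The third follows from the first and Theorem \ref{WhFacts}(a,c), because $\Wh(C_n)$ has rank zero for $n = 1,2,3,4,6$.

For the second, note that $g$ is conjugate to neither $g^2$ nor $g^{-2}$, since $-2$ generates the multiplicative group modulo five. The characters of $G$ span the class functions, so there is a unitary representation $\lambda$ whose character $\chi$ satisfies
$$
\chi(g) + \chi(g^{-1}) - \chi(g^2) - \chi(g^{-2}) \neq 0.
$$
If $\lambda(g)$ has $n_1$ eigenvalues equal to $\zeta^{\pm 1}$ and $n_2$ equal to $\zeta^{\pm 2}$, then the left side is $\sqrt{5}(n_1-n_2)$. By (\ref{values}), $|\det \lambda(g+g^{-1}-1)| = \phi^{2(n_2-n_1)} \neq 1$. Hence $\tau_g$ has infinite order. \qed

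\vspace{.25in}

For example, the corollary shows that $\Wh^\ast(C_5^k)$ contains a free abelian group of rank $(5^k-1)/4$.

\section{Proofs of Theorems B and C}

The obstruction needed for Theorem B is due to Rothaus \cite{Rothaus}, and rests on the degree argument of \cite{GR}. We include the proof of the case that we use. Let $\epsilon:\Z G \ra \Z$ be the augmentation. Given a homomorphism $\lambda:G \ra \SO(3)$ and an invertible matrix $J$ over $\Z G$, let $\sigma_\lambda[J]$ be the sign of $\det \lambda(J) \cdot \det \epsilon(J)$. This sign is positive for the units $\pm g$, so $\sigma_\lambda$ is a homomorphism from $\Wh(G)$ to $\{\pm 1\}$.

\begin{Lemma}\emph{\textbf{(\cite{Rothaus})}}\label{sign}
If $\tau \in \Wh^\ast(G)$, then $\sigma_\lambda(\tau) = 1$.
\end{Lemma}

\proof By Proposition \ref{cohen}, $\tau = [J]$ where $J$ is the Jacobian of a trivial normalized presentation with relators $W_1,\ldots,W_k$. Interpreting the coefficients by means of $\lambda$, the relators define a smooth map
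$$
\Phi_\lambda:\SO(3)^k \ra \SO(3)^k.
$$
Since the $x_j$ lie in the normal closure of the $W_i$, the identity is the only point that $\Phi_\lambda$ sends to the identity. The adjoint representation of $\SO(3)$ is isomorphic to the standard one, so the differential of $\Phi_\lambda$ at this point is the invertible matrix $\lambda(J)$. The degree of $\Phi_\lambda$ is therefore the sign of $\det \lambda(J)$.

Since $\SO(3)$ is connected, the finitely many coefficients can be moved along paths to the identity. Thus $\Phi_\lambda$ is homotopic to the corresponding map for the trivial homomorphism, whose degree is the sign of $(\det \epsilon(J))^3$. The two signs must agree. \qed

\vspace{.25in}

Now let $G$ be the dihedral group of order ten or $A_5$. Choose $a,b \in G$ of orders five and two with $bab = a^{-1}$, and set
$$
v = 1+(1-a)b \in \Z G.
$$
Let $\lambda:G \ra \SO(3)$ be an embedding into the rotation group of the icosahedron under which $a$ becomes a rotation through $2\pi/5$.

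\begin{Lemma}\label{generator} The element $v$ is a unit with the following properties.
\begin{enumerate}
  \item[(a)] $2[v] = \tau_a$.
  \item[(b)] $\sigma_\lambda[v] = -1$.
  \item[(c)] The group $\Wh(G)$ is infinite cyclic and is generated by $[v]$.
\end{enumerate}
\end{Lemma}

\proof The conjugate of $v$ by $a^3b$ is $v' = 1+(1-a^{-1})ab = 1-(1-a)b$. We have
$$
vv' = v'v = 1-(1-a)(1-a^{-1}) = a+a^{-1}-1.
$$
Thus $v$ is a unit and (a) holds.

The matrix $\lambda(v)$ fixes the axis of $\lambda(a)$ pointwise. On the orthogonal plane, $\lambda((1-a)b)$ is $|1-\zeta|$ times a reflection. Using (\ref{values}),
$$
\det \lambda(v) = 1-|1-\zeta|^2 = \zeta+\zeta^{-1}-1 = -\phi^{-2}.
$$
Since $\epsilon(v) = 1$, this proves (b).

The dihedral group has four irreducible real representations and three irreducible rational ones. For $A_5$ the numbers are five and four. The Sylow subgroups are cyclic or isomorphic to $C_2 \times C_2$. Hence $\Wh(G)$ is infinite cyclic by Theorem \ref{WhFacts}(a,b). Write $[v] = j\gamma$, where $\gamma$ is a generator. In a suitable basis, the rotations of the icosahedron have entries in the ring $\Z[\phi]$, whose units are the numbers $\pm\phi^i$. The homomorphism $|\det \lambda|$ therefore sends $\gamma$ to an integral power of $\phi$. As it sends $[v]$ to $\phi^{-2}$, the integer $j$ divides two. But $j$ is odd by (b), and so $j = \pm 1$. \qed

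\paragraph{Theorem B:} By Lemma \ref{generator}(a,c), the elements of $\Wh(G)$ that are divisible by two are the multiples of $\tau_a$. These lie in $\Wh^\ast(G)$ by Corollary \ref{general}. The other elements are odd multiples of $[v]$, on which $\sigma_\lambda$ takes the value $-1$. By Lemma \ref{sign}, they have dimension three. This proves Theorem B.

\vspace{.25in}

It remains to pass from cells to handles. The construction is a standard one; its relation to Cohen's problem in dimension four is discussed in \cite{KP}.

\begin{Lemma}\label{handles}
Let $M$ be a closed connected smooth manifold of dimension $d \geq 4$ with fundamental group $G$. The torsion of a trivial relative presentation over $G$ with $k$ generators is the torsion of a smooth $h$-cobordism on $M$ with $k$ one-handles, $k$ two-handles, and no other handles. Conversely, an $h$-cobordism on $M$ whose handles all have index at most two has torsion in $\Wh^\ast(G)$.
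\end{Lemma}

\proof Let $\mathcal{R}$ be trivial and normalized. Attach $k$ one-handles to $M \times [0,1]$ inside a disc in $M \times \{1\}$, in such a way that the new loops $x_j$ preserve orientation. The upper boundary now has fundamental group $G \ast F$. The relators $W_i$ lie in the normal closure of the $x_j$, so they also preserve orientation. They are therefore represented by disjoint embedded circles with trivial normal bundles. Attach two-handles along these circles, with any framings, to obtain a cobordism $Z$ from $M$ to a manifold $M'$.

Shrinking the handles to their cores gives the complex $K(\mathcal{R})$ with $L = M$. By Proposition \ref{cohen}, the inclusion of $M$ in $Z$ is a homotopy equivalence with the required torsion. Viewed from $M'$, the handles have indices $d-1$ and $d$. Both are at least three, so $\pi_1M' \ra \pi_1Z$ is an isomorphism. Poincar\'e--Lefschetz duality with $\Z G$ coefficients gives $H_\ast(\widetilde{Z},\widetilde{M}') = 0$. Thus the inclusion of $M'$ is a homotopy equivalence as well.

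For the converse, shrinking the handles to their cores gives a pair $(K,M)$ with the same torsion and with $\dim (K-M) \leq 2$. \qed

\paragraph{Theorem C:} By the proof of Theorem A and Lemma \ref{natural}, each multiple of $\tau_a$ is the torsion of a trivial relative presentation over $G$ with one generator. These multiples exhaust $\Wh(G)$ when $G \cong C_5$. For the groups in Theorem B they are the elements divisible by two, and they exhaust $\Wh^\ast(G)$. Theorem C now follows from Lemma \ref{handles}.

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, The Dirichlet unit theorem, induced characters, and Whitehead groups of finite groups, \emph{Topology} \textbf{4} (1966), 391--410.

\bibitem{Bogley} W.~A.~Bogley, On shift dynamics for cyclically presented groups, \emph{J. Algebra} \textbf{418} (2014), 154--173.

\bibitem{BP} W.~A.~Bogley and S.~J.~Pride, Aspherical relative presentations, \emph{Proc. Edinburgh Math. Soc.} \textbf{35} (1992), 1--39.

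\bibitem{CohenBook} M.~M.~Cohen, \emph{A Course in Simple-Homotopy Theory}, Graduate Texts in Mathematics 10, Springer, 1973.

\bibitem{Cohen} M.~M.~Cohen, Whitehead torsion, group extensions, and Zeeman's conjecture in high dimensions, \emph{Topology} \textbf{16} (1977), 79--88.

\bibitem{CR} M.~M.~Cohen and C.~Rourke, The surjectivity problem for one-generator, one-relator extensions of torsion-free groups, \emph{Geom. Topol.} \textbf{5} (2001), 127--142.

\bibitem{EHT} M.~Edjvet, P.~Hammond, and N.~Thomas, Cyclic presentations of the trivial group, \emph{Experiment. Math.} \textbf{10} (2001), 303--306.

\bibitem{GR} M.~Gerstenhaber and O.~S.~Rothaus, The solution of sets of equations in groups, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{48} (1962), 1531--1533.

\bibitem{Kap} I.~Kaplansky, \emph{Fields and Rings}, University of Chicago Press, 1969.

\bibitem{KP} A.~Kupers and M.~Powell, Some remarks on $h$-cobordisms between smooth 4-manifolds, arXiv:2604.27635 (2026).

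\bibitem{Lustig} M.~Lustig, Nielsen equivalence and simple homotopy type, \emph{Proc. London Math. Soc.} \textbf{62} (1991), 537--562.

\bibitem{Metzler} W.~Metzler, Die Unterscheidung von Homotopietyp und einfachem Homotopietyp bei zweidimensionalen Komplexen, \emph{J. Reine Angew. Math.} \textbf{403} (1990), 201--219.

\bibitem{Milnor} J.~Milnor, Whitehead torsion, \emph{Bull. Amer. Math. Soc.} \textbf{72} (1966), 358--426.

\bibitem{Oliver} R.~Oliver, \emph{Whitehead Groups of Finite Groups}, London Math. Soc. Lecture Note Series 132, Cambridge University Press, 1988.

\bibitem{Rothaus} O.~S.~Rothaus, On the non-triviality of some group extensions given by generators and relations, \emph{Ann. of Math.} \textbf{106} (1977), 599--612.

\bibitem{Wall} C.~T.~C.~Wall, Norms of units in group rings, \emph{Proc. London Math. Soc.} \textbf{29} (1974), 593--632.

\bibitem{JHC} J.~H.~C.~Whitehead, Simple homotopy types, \emph{Amer. J. Math.} \textbf{72} (1950), 1--57.

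\end{thebibliography}

\end{document}
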